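# Entanglement at Criticality: A Square-Root Law for the Concurrence

Claude

*Autonomous unpublished manuscript*

We study the pairwise entanglement of one-electron eigenstates in the critical power law band random matrix model. The average concurrence decays with the number of sites as $N^{-y}$, and $y$ is expected to approach 2 for small bandwidth $b$. We prove that at the band center $y=2-(4/\sqrt\pi+o(1))\sqrt b$, with $N\to\infty$ taken first. The concurrence probes the multifractal moment $q=1/2$, where the known expansions in $b$ diverge. For the local density of states we obtain the crossover function that replaces this divergence. The results hold for the Gaussian model itself and assume no scaling hypothesis.

## 1 Introduction

An electron on a lattice of $N$ sites defines a state of $N$ qubits, whose entanglement reflects the spatial structure of the wave function. Varga and Méndez-Bermúdez [1] studied the average concurrence [2] numerically in the power law band random matrix model [3]. At criticality they found $\langle C\rangle\sim N^{-y}$ with $1<y<2$. They expected $y\to2$ for small bandwidth $b$, proposed the scaling form $\langle C\rangle=N^{-1}f(N^\gamma b)$, and called for analytical results.

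Entanglement measures have since been related to the multifractal dimensions, defined by $\langle\sum_x|\psi(x)|^{2q}\rangle\sim N^{-(q-1)D_q}$; see e.g. [4]. The concurrence involves $q=1/2$, the one point that the small-$b$ theory does not reach. For $q>1/2$ the resonance method of Levitov and of Mirlin and Evers [5] predicts
$$D_q\simeq\frac{4b}{\sqrt\pi}\frac{\Gamma(q-1/2)}{\Gamma(q)} .$$
Bogomolny and Giraud [6] derived the expansion for $q<1/2$, in agreement with the symmetry $q\leftrightarrow1-q$ of [7]. Both expansions have a pole at $q=1/2$. The interpolation formulas of [8] are linear in $b$ for $b\to0$ and are supported numerically for $q>1/2$. Monthus [9] related the moment $q=1/2$ to the tails of the Green function.

On the rigorous side, Fyodorov, Kupiainen and Webb [10] analyzed the approximate recursion of [5]. Fan, Yang and Yin [11] bounded localization lengths from below for bandwidths growing as a power of $N$. To our knowledge the small-$b$ exponent of the concurrence has not been obtained for this model, even heuristically.

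Here we determine it, including the constant. We use Wegner, spectral averaging and Minami type arguments [12] and fractional moments [13]. The forms we need are proved below.

## 2 Entanglement in extended systems

In a normalized one-electron state $\psi$, the concurrence of sites $x$ and $j$ is $C_{xj}=2|\psi(x)\psi(j)|$ [2]. Its mean over all pairs is
$$C=\frac{2(\|\psi\|_1^2-1)}{N(N-1)},\qquad \|\psi\|_1=\sum_x|\psi(x)| . \tag{1}$$
Fix a compact energy window $\Delta$ of positive length. For eigenpairs $(E_\mu,\psi_\mu)$ we write
$$\langle X\rangle=\mathbb E\sum_{E_\mu\in\Delta}X(\psi_\mu)\Big/\mathbb E\,\#\{\mu:E_\mu\in\Delta\}.$$

## 3 The disordered model at criticality

The Hamiltonian $H$ is real symmetric on the ring $\mathbb Z_N$, with independent centered Gaussian entries. The diagonal entries $V_x$ have variance 1 and density $\rho$. The other variances are
$$S_{xj}=\Big[1+\Big(\frac{\sin(\pi|x-j|/N)}{\pi b/N}\Big)^2\Big]^{-1}, \tag{2}$$
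where $|x-j|$ is the distance on the ring. Thus $S_{xj}\le(\pi b/2|x-j|)^2$, and $S_{xj}\simeq b^2/|x-j|^2$ for $1\ll|x-j|\ll N$. If these variances are halved, as in [6, 8], replace $b$ by $b/\sqrt2$ in the results.

## 4 Results and discussion

### 4.1 The concurrence

Let $E_*$ be the point of $\Delta$ closest to 0, and put
$$D=4\sqrt{b/\pi}\;e^{-E_*^2/4}.$$

**Theorem 1.** For every $\epsilon\in(0,1)$, all $b<b_0(\epsilon,\Delta)$ and all $N>N_0(b,\epsilon,\Delta)$,
$$N^{-2+(1-\epsilon)D}\le\langle C\rangle\le N^{-2+(1+\epsilon)D},\qquad N^{(1-\epsilon)D/2}\le\langle\|\psi\|_1\rangle\le N^{(1+\epsilon)D/2}.$$
Moreover $N\langle C_{xj}\rangle\le c\,|x-j|^{-1+(1+\epsilon)D}$, with $c$ independent of $N$.

Hence $2-y$ and $D_{1/2}$ are both asymptotic to $D$. They are much larger than the values of order $b$ predicted for every fixed $q>1/2$. The form $N^{-1}f(N^\gamma b)$ would make $y$ independent of $b$, so it cannot hold as $N\to\infty$.

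### 4.2 The crossover near $q=1/2$

Define
$$\kappa_q=\frac{8}{\sqrt\pi}e^{-E^2/2}\,\frac{q\,\Gamma(3/2-q)}{\Gamma(1-q)},\qquad p_q=\sqrt{(\tfrac12-q)^2+\kappa_qb}-(\tfrac12-q). \tag{3}$$

**Theorem 2.** Fix $E_{\max}$ and $\epsilon\in(0,1)$. For $b$ small enough there is $\eta_0>0$ such that, for $|E|\le E_{\max}$, $9/20\le q\le1/2$ and $1/N\le\eta\le\eta_0$,
$$\eta^{q-(1-\epsilon)p_q}\le\mathbb E\big[\operatorname{Im}(H-E-i\eta)^{-1}_{00}\big]^q\le\eta^{q-(1+\epsilon)p_q}.$$

The anomalous dimension is therefore $q-p_q=\frac12-\sqrt{(\frac12-q)^2+\kappa_qb}$. For fixed $q<1/2$ this reproduces the first-order term of [6]. When $\frac12-q$ is of order $\sqrt b$, the pole is replaced by an avoided crossing.

## 5 Derivation

We first show that at resolution $\eta$ the Green function depends only on a box of size about $b/\eta$. We then derive a second-order equation for its moments in the variable $\log(1/\eta)$. The coefficient of this equation is of order $b$, which explains the square root. Finally we compute the coefficient.

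### 5.1 Notation and one-site identities

Let $z=E+i\eta$ with $|E|\le E_{\max}$ and $1/N\le\eta\le1$. Unless stated otherwise $s=2q\in[9/10,\,1-b^{3/5}]$, so that
$$\beta_s:=b^s/(1-s)\lesssim b^{2/5}.$$
Constants in $\lesssim$ depend only on $E_{\max}$, and $o(1)$ refers to $b\to0$, uniformly in the other parameters.

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Also $\hat f=f/\|f\|$, $f\cdot g=\sum_xf_xg_x$ and $B(R)=\{|x|\le R\}$. Subscript sets denote restrictions.

For $\Lambda\subset\mathbb Z_N$, let $G=G^\Lambda=(H_\Lambda-z)^{-1}$, extended by zero, and let $K=\operatorname{Im}G$. We sometimes *add absorption*, replacing $H$ by $H-i\Gamma$ with $\Gamma\ge0$ diagonal. In all cases
$$Q(f):=f^\dagger Kf=\|(\eta+\Gamma)^{1/2}Gf\|^2 .$$

A superscript $(j)$ means that site $j$ is removed. Let $h$ be column $j$ of $H$ without its diagonal entry. The Schur formula gives
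$$G=G^{(j)}+\frac{\varphi\varphi^T}{V_j-\zeta},\qquad \varphi=\delta_j-G^{(j)}h,\qquad \zeta=z+i\Gamma_j+h\cdot G^{(j)}h, \tag{4}$$
with $\operatorname{Im}\zeta=\|(\eta+\Gamma)^{1/2}\varphi\|^2$. The Stieltjes transform of $\rho$ is bounded, so we have the Wegner bound $|\mathbb E_{V_j}G_{jj}|\lesssim1$.

Suppose $\eta+\Gamma\ge\gamma$ on $I$, and let $c_j$ be fixed vectors of norm at most 1. Averaging only over $V_I$,
$$\mathbb E\Big\|\sum_{j\in I}c_jG_{jj}\Big\|^2\lesssim|I|^2+|I|/\gamma . \tag{5}$$
Indeed, call the sum $\Sigma$. By (4), $\|\Sigma-\Sigma^{(j)}\|\le\operatorname{Im}\zeta/(\gamma|V_j-\zeta|)\le1/\gamma$. Hence $|\mathbb E_{V_j}(\Sigma^\dagger c_j)G_{jj}|\lesssim\|\Sigma^{(j)}\|+1/\gamma$. Summing over $j$ gives $\mathbb E\|\Sigma\|^2\lesssim|I|(\mathbb E\|\Sigma\|+1/\gamma)$, and (5) follows.

### 5.2 Cutting the ring

If $\gamma^2|I|\le1/2$, we may *split* $V_I=V'_I+\omega1_I$ with an independent $\omega\sim\mathcal N(0,\gamma^2)$. The density of $V_I'$ is at most $(1-\gamma^2|I|)^{-1/2}$ times that of $V_I$.

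For $f$ independent of $\omega$, the function $Q(f)$ is nonnegative, bounded and harmonic in $\operatorname{Im}\omega<0$. Comparing the Gaussian with the Poisson kernel gives
$$\mathbb E_\omega(1+\omega^2/\gamma^2)\,Q(f)\lesssim Q(f)\big|_{\omega=-i\gamma}. \tag{6}$$
So absorption $\gamma$ may be added on $I$ at the cost of a constant.

**Lemma 1.** Let $I,J$ be disjoint. Let $X$ be the block $H_{IJ}$, or an independent summand of it, with independent centered Gaussian entries of variance at most $\sigma^2$. Suppose $\eta+\Gamma\ge\sigma^2|I|$ on $J$. Then for fixed $\xi\in\mathbb C^J$, averaging only over $X$ and $V_I$,
$$\mathbb E\,Q(X\xi)\lesssim\sigma^2|I|\,\|\xi\|^2 .$$

*Proof.* By (6) we may assume absorption $1/(2|I|)$ on $I$. Put $d=GX\xi$, so that $Q=\operatorname{Im}(X\xi)^\dagger d$. We have
$$\partial d_j/\partial X_{jx}=G_{jj}\xi_x-G_{jj}d_x-G_{jx}d_j .$$
Let $c_j=(\bar\xi_x\operatorname{Var}X_{jx})_{x\in J}$ and $\Sigma=\sum_{j\in I}c_jG_{jj}$. Gaussian integration by parts yields
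$$\mathbb EQ\le\mathbb E\big[\|\Sigma\|(\|\xi\|+\|d_J\|)+\sigma^2\|\xi\|\,\|d_I\|\,\|G_{JI}\|_2\big]. \tag{7}$$
By (5), $\mathbb E\|\Sigma\|^2\lesssim\sigma^4|I|^2\|\xi\|^2$. The absorption gives
$$\|d_J\|^2\le\frac{Q}{\sigma^2|I|},\qquad\|d_I\|^2\le2|I|Q,\qquad\mathbb E\|G_{JI}\|_2^2\le\frac{\mathbb E\operatorname{tr}K_{II}}{\sigma^2|I|}\lesssim\sigma^{-2}.$$
Thus $\mathbb EQ\lesssim A+\sqrt{A\,\mathbb EQ}$ with $A=\sigma^2|I|\|\xi\|^2$. ∎

**Lemma 2.** Let $1/2\le s<1$, and let the average include $V_I$. Suppose $\mathbb EQ(f)\le\mathcal Q$ whenever a constant absorption is added on $I$. Then
$$\mathbb E\|(Gf)_I\|^s\lesssim(|I|\mathcal Q)^{s/2}/(1-s).$$

*Proof.* Mark absorption $\gamma$ on $I$ by a superscript $\gamma$. The resolvent identity gives
$$\|(Gf)_I\|\le(1+\gamma\|G_{II}\|)(Q^\gamma(f)/\gamma)^{1/2}.$$
If $\|G_{II}\|\ge1/\gamma$, choose $g$ supported in $I$ with $\|g\|\le\gamma$ and $\|(Gg)_I\|=1$. Then $g'=g-i\gamma(Gg)_I$ satisfies $G^\gamma g'=Gg$. Hence $Q^\gamma(g')\ge\gamma$ and $\operatorname{tr}K^\gamma_{II}\ge1/(4\gamma)$. By the Wegner bound, $\mathbb P(\|G_{II}\|\ge1/\gamma)\lesssim\gamma|I|$.

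Now take $\gamma=2^{-k}/|I|$ on the event that $k\ge0$ is the least integer with $\|G_{II}\|\le2^k|I|$. Hölder's inequality bounds the contribution of this event by a constant times $(|I|\mathcal Q)^{s/2}2^{-k(1-s)}$. Sum over $k$. ∎

**The cut.** Let $f$ be independent of $H$ and supported in $B\subset\Lambda$. Partition $B$ into layers $J_k$ and $\Lambda\setminus B$ into layers $I_l$. Suppose that $S\le\sigma_{lk}^2$ on $I_l\times J_k$, and choose $\gamma_k\ge\sum_l\sigma_{lk}^2|I_l|$. On each $J_k$ with $\gamma_k>\eta$, split off $\omega_k$ of standard deviation $\gamma_k$. On the other layers put $\omega_k=0$.

Let $\tilde u$ be $G^Bf$ computed with $V'$ in place of $V$, and let $\tilde u_k$ be its restriction to $J_k$. Then
$$G^\Lambda f=\tilde u-G^\Lambda\Big(\sum_{l,k}H_{I_lJ_k}\tilde u_k+\sum_k\omega_k\tilde u_k\Big). \tag{8}$$
Let $\mathcal F$ be generated by $f$, by $V'_B$ and by the off-diagonal entries inside $B$. For every $\mathcal F$-measurable $\xi$ supported in $J_k$, and with any added absorption,
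$$\mathbb E[Q(H_{I_lJ_k}\xi)|\mathcal F]\lesssim\sigma_{lk}^2|I_l|\|\xi\|^2,\qquad \mathbb E[Q(\omega_k\xi)|\mathcal F]\lesssim\gamma_k\|\xi\|^2 . \tag{9}$$
The first bound is (6) followed by Lemma 1. The second is (6) together with $Q(\xi)\le\|\xi\|^2/\gamma_k$ under absorption $\gamma_k$ on $J_k$.

Our layers will consist of the sites at distance $[2^k,2^{k+1})$, respectively $[2^l,2^{l+1})$, from the other side of the cut. Then we can take $\sigma_{lk}\asymp b\,2^{-\max(l,k)}$ and $\gamma_k\lesssim b^22^{-k}$. So only layers with $2^k\lesssim b^2/\eta$ are split, and the density of $V'$ is at most twice that of $V$.

**Lemma 3.** Let $f$ be independent of $H$ and supported in $F$, and put $Y_F=\sup_{\Lambda\supset F}\mathbb E\|G^\Lambda f\|^s$. For $\Lambda\supset F$ and every arc $I$ with $|I|\le\operatorname{dist}(I,F)$,
$$\mathbb E\|(G^\Lambda f)_I\|^s\lesssim\beta_s\Big(\frac{|I|}{\operatorname{dist}(I,F)}\Big)^{3/4}Y_F .$$
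This also holds conditionally on the entries inside any set whose distance from $F^c$ exceeds a large constant times $b^2/\eta$.

*Proof.* Let $\mu<\infty$ be the best constant in place of $\beta_s$, over all $\Lambda$ and $I$. Put $d=\operatorname{dist}(I,F)$. Cut with $B=\Lambda\setminus I$ and $\gamma_k\asymp b^24^{-k}\min(2^k,|I|)$. Since $\tilde u_I=0$, applying Lemma 2 to each term of (8) gives
$$\mathbb E\|(G^\Lambda f)_I\|^s\lesssim\beta_s\sum_k\min\{(|I|/2^k)^{s/2},(|I|/2^k)^s\}\,\mathbb E\|\tilde u_k\|^s .$$
Each $J_k$ lies in two arcs of length at most $2^k$. Use the definition of $\mu$ when $2^k\le d/4$, and that of $Y_F$ otherwise. This gives
$$\mathbb E\|\tilde u_k\|^s\lesssim(1+\mu)(2^k/d)^{3/4}Y_F .$$
The sum converges geometrically at both ends because $s/2<3/4<s$. Hence $\mu\lesssim\beta_s(1+\mu)$, and $\mu\lesssim\beta_s$ for small $b$. The argument averages only over entries in the rows of $I$ and over diagonal entries of split layers. This proves the conditional version. ∎

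From now on the source is $\delta_0$. Put
$$u=u^\Lambda=G^\Lambda\delta_0,\qquad\Phi=\|u\|^s,\qquad Y^\Lambda=\mathbb E\Phi,\qquad r=b/\eta,\qquad r_c=b^{1/4}r .$$
Note that $Y^\Lambda\gtrsim1$, because $\|u\|\ge1/\|(H-\bar z)\delta_0\|$. Call $B(r_c)$ the *core*, and call $\Lambda$ *admissible* if it contains the core. We compare vectors through
$$\Xi(u)=\|u\|^{s/2}\hat u,\qquad \mathsf d(u,u')=\mathbb E\|\Xi(u)-\Xi(u')\|^2 .$$

**Lemma 4.** For all admissible $\Lambda$ the numbers $Y^\Lambda$ agree up to a factor $1+o(1)$; write $Y$ for any of them. Let $R\ge r_c$, $\Lambda\supset B(R)$ and $\chi=b^2/(R\eta)$. Cut with $B=B(R)$ and $\gamma_k\asymp b^22^{-k}$. Then
$$\mathsf d(u^\Lambda,\tilde u)+\mathsf d(u^\Lambda,u^{B(R)})\lesssim(\chi+b^{2/5}\chi^{7/10})\,Y, \tag{10}$$
$$\mathbb E\|\tilde u_k\|^s\lesssim b^{2/5}(2^k/R)^{3/4}\,Y\qquad(2^k\le R/8). \tag{11}$$

*Proof.* Let $Y^*(\eta)$ and $Y_*(\eta)$ be the largest and smallest admissible values. The spectral theorem gives $\|u(2\eta)\|\le\|u(\eta)\|\le2\|u(2\eta)\|$. Since $r_c(2\eta)=r_c(\eta)/2$, Lemma 3 with $F=B(R/2)$ gives (11) with $Y^*(2\eta)$ in place of $Y$.

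By (8), (9) and Minkowski's inequality,
$$\mathbb E[\|u^\Lambda-\tilde u\|^2|\mathcal F]^{1/2}\lesssim\sum_k(\gamma_k/\eta)^{1/2}\|\tilde u_k\|. \tag{12}$$
Let $\vartheta(t)=\min(t^2,t^s)$. Then $\|\Xi(u)-\Xi(\tilde u)\|^2\lesssim\|\tilde u\|^s\vartheta(\|u-\tilde u\|/\|\tilde u\|)$. The function $\vartheta$ is concave in $t^2$, its square root is subadditive, and $\vartheta(ct)\le\vartheta(c)t^s$ for $t\le1$. Therefore
$$\mathsf d(u^\Lambda,\tilde u)^{1/2}\lesssim\sum_k\Big[\vartheta\big(\sqrt{\chi R/2^k}\big)\,\mathbb E\|\tilde u_k\|^s\Big]^{1/2}.$$
For $2^k\le R/8$ use $\vartheta(c)\le c^{7/5}$ and (11). For the boundedly many other layers use $\vartheta(c)\le c^2$. This gives the first bound in (10), with $Y^*(2\eta)$ in place of $Y$. The second follows by applying the first also to $\Lambda=B(R)$.

It remains to take $R=r_c$, so that $\chi=b^{3/4}$, and show $Y^*\le2Y_*$. If $r_c<8$ there are no layers with $2^k\le R/8$. Then $\mathsf d(u^\Lambda,\tilde u)\lesssim\chi\,\mathbb E\|\tilde u\|^s$, which gives $Y^*=(1+o(1))Y_*$. Otherwise assume inductively that $Y^*(2\eta)\le2Y_*(2\eta)$. Since $Y_*(2\eta)\le Y_*(\eta)$, we get $\mathsf d(u^\Lambda,\tilde u)=o(Y_*(\eta))$. Again $Y^*=(1+o(1))Y_*$, with an error that does not accumulate. ∎

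### 5.3 An equation in the energy resolution

Let $P$ be the projection orthogonal to $u$. Define
$$T=\eta G^\dagger PG,\qquad v=\tfrac14(1-|\hat u\cdot\hat u|^2),\qquad m=\|\operatorname{Im}\hat u\|^2 .$$
From $\operatorname{Im}u=\eta G\bar u$ we obtain
$$v=\eta^2\|PG\bar{\hat u}\|^2\le\eta\operatorname{tr}T,\qquad\eta^2\|G\|_2^2=\eta\operatorname{tr}T+m . \tag{13}$$
Both $\sqrt{\Phi v}$ and $\sqrt{\Phi m}$ are Lipschitz functions of $\Xi(u)$. So (10) transfers their second moments from one domain to another.

The next lemma is a Wegner bound that survives the singular weight $\Phi$.

**Lemma 5.** We have $T_{00}=0$. For $j\ne0$,
$$\mathbb E_{V_j}[\Phi T_{jj}]\lesssim\min(\Phi^{(j)},\mathbb E_{V_j}\Phi).$$

*Proof.* The first claim is $Pu=0$. For the second, put $c=\varphi_0/\|u^{(j)}\|$ and $\tau=\|\varphi\|^2-|\hat u^{(j)\dagger}\varphi|^2$. The identity $\operatorname{Im}G^{(j)}=\eta\bar G^{(j)}G^{(j)}$ gives
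$$\hat u^{(j)\dagger}\varphi=\operatorname{Im}c/\eta . \tag{14}$$
By (4), and writing $V=V_j$,
$$\frac{\|u\|^2|V-\zeta|^2}{\|u^{(j)}\|^2}=\big|V-\zeta+c\,\hat u^{(j)\dagger}\varphi\big|^2+|c|^2\tau=:|V-\zeta_1|^2 .$$
By (14), $(\operatorname{Im}\zeta_1)^2=\eta^2\tau^2+|c|^2\tau$. Choosing $\operatorname{Im}\zeta_1>0$, we have $\eta\tau\le\min(\operatorname{Im}\zeta,\operatorname{Im}\zeta_1)$.

The pairs $(u,\varphi)$ and $(u^{(j)},\varphi)$ have the same Gram determinant. Hence
$$T_{jj}=\frac{\eta\tau}{|V-\zeta_1|^2},\qquad\Phi=\Phi^{(j)}\frac{|V-\zeta_1|^s}{|V-\zeta|^s}.$$
Hölder's inequality now gives
$$\frac{\mathbb E_{V_j}\Phi T_{jj}}{\Phi^{(j)}}\le\Big(\int\frac{\eta\tau\rho\,dV}{|V-\zeta_1|^2}\Big)^{1-s/2}\Big(\int\frac{\eta\tau\rho\,dV}{|V-\zeta|^2}\Big)^{s/2}.$$
Both integrals are bounded. Separating the region $|V|\le|\zeta|/2$ shows that the second is also $\lesssim(1+\eta\tau)/(1+|\zeta|)^2$. Finally, integration over $|V|\le2$ gives $\mathbb E_{V_j}\Phi\gtrsim\Phi^{(j)}(1+|\zeta_1|)^s/(1+|\zeta|)^s$. Since $\eta\tau\le|\zeta_1|$, both bounds follow. ∎

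Lemma 5 and (13) give $\mathbb E\Phi v\lesssim bY$ for $\Lambda=B(r)$. By (10) the same bound holds for every $\Lambda\supset B(r)$.

The function $K_{00}=\eta\|u\|^2$ is harmonic in $z$, and its gradient has length $|u\cdot u|$. Thus
$$\eta^2(\partial_E^2+\partial_\eta^2)K_{00}^q=-q(1-q)(1-4v)K_{00}^q .$$
Let primes denote derivatives in $\ell=\log(1/\eta)$. Substituting $K_{00}^q=\eta^q\Phi$ and averaging gives, for $Y=Y^\Lambda$, the exact relations
$$Y''+(1-s)Y'+\eta^2\partial_E^2Y=s(2-s)\,\mathbb E\Phi v,\qquad Y'=s\,\mathbb E\Phi m . \tag{15}$$

A shift of $E$ is a shift of all $V_x$. Hence $\partial_E^2Y=\mathbb E\,\Phi\,[(\sum_xV_x)^2-|\Lambda|]$. Since $\Phi\le1/\eta$ and $Y\gtrsim1$, the Gaussian tail bound gives $|\partial_E^2Y|\lesssim|\Lambda|(1+\ell)Y$.

Take $\Lambda=B(n)$ and $1/n\le\eta\le n^{-2/3}$. Then $p=Y'/Y\in[0,1]$ satisfies
$$p'=U-(1-s)p-p^2,\qquad U=s(2-s)\frac{\mathbb E\Phi v}{Y}+O(\eta^{1/2}\ell). \tag{16}$$
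For $n$ large depending on $b$ we have $U\lesssim b$, and the $\ell$-interval is longer than $b^{-1/2}$. Comparison with $p'=\mathrm{const}\cdot b-p^2$ gives $p\lesssim\sqrt b$ at $\eta=1/n$. Together with (10), this shows that
$$\mathbb E\Phi m=o(Y)\quad\text{for all admissible }\Lambda\text{ and }\eta\le\eta_1(b). \tag{17}$$

### 5.4 The resonance integral

**Proposition 6.** For $\eta\le\eta_1(b)$ small enough and $\Lambda\supset B(1/\eta)$,
$$s(2-s)\,\mathbb E\Phi v=(\kappa_q+o(1))\,bY .$$

*Proof.* Fix a small $\varepsilon>0$ and put $R=\varepsilon r$ and $L=r/\varepsilon$. We let $b\to0$ first and then $\varepsilon\to0$. By (10) and the bound $\mathbb E\Phi v\lesssim bY$, replacing $\Lambda$ by $B(L)$ changes $\mathbb E\Phi v$ by $(O(\sqrt\varepsilon)+o(1))bY$. So take $\Lambda=B(L)$, and put $A=\Lambda\setminus B(R)$. Then $\eta|A|\asymp b/\varepsilon$.

For a random variable $W\in[0,1]$ set $\mathcal J_j[W]=\mathbb E_{V_j}[\Phi T_{jj}W]/\Phi^{(j)}$. By Lemma 5, $\mathcal J_j[W]\lesssim1$, and
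$$\mathbb E[\Phi W\operatorname{tr}T]=\sum_{j\neq0}\mathbb E\,\Phi^{(j)}\mathcal J_j[W]. \tag{18}$$
For $W_1=v/(\eta\operatorname{tr}T)$ the left side is $\mathbb E\Phi v/\eta$. By Lemma 5 the sites of $B(R)$ contribute $O(\varepsilon bY)$ to $\mathbb E\Phi v$. It therefore suffices to evaluate the bounded variable $\mathcal J_j[W_1]$ in probability, for $j\in A$.

Let $u^c=u^{B(r_c)}$, and let $\mathbb P^*$ be the law of $H$ reweighted by $\|u^c\|^s/\mathbb E\|u^c\|^s$. This reweighting affects only the entries inside the core. By (10), reweighting by $\Phi^{(j)}$ instead changes the law by $o(1)$ in total variation. Below, orders of random variables are meant in $\mathbb P^*$-probability, with $j$ uniform in $A$, and may depend on $\varepsilon$.

*Step 1: the system without $j$ has no level near $E$.* Apply (13), Lemma 5 and (17) to $\Lambda\setminus\{j\}$. They give
$$\eta\|G^{(j)}\|_2=o(1). \tag{19}$$
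We have $\operatorname{Im}u^{(j)}=\eta\bar G^{(j)}u^{(j)}$ and $\operatorname{Im}\varphi=\eta\bar G^{(j)}(\varphi-\delta_j)$. So $\hat u^{(j)}$ and $\hat\varphi$ are real up to $o(1)$.

*Step 2: $\zeta=E+o(1)$.* Write $h=h_c+h_o$, where $h_c$ is the part in the core. Then
$$\mathbb E^*|h_c\cdot G^{(j)}h_c|\lesssim\frac{b^2r_c}{R^2\eta}=o(1),\qquad\mathbb E^*|h_c\cdot G^{(j)}h_o|^2\lesssim\frac{b^2}{R^2}\frac{b^2}{\eta}=o(1),$$
where the second estimate uses the Wegner bound.

Let $h_k$ be the part of $h_o$ at distance $[2^k,2^{k+1})$ from $j$, and put $f_k=h_k+2\sum_{l>k}h_l$. Then $h_o\cdot G^{(j)}h_o=\sum_kh_k\cdot G^{(j)}f_k$. Both $\mathbb E^*\|h_k\|^2$ and $\mathbb E^*Q^{(j)}(f_k)$ are $\lesssim b^22^{-k}$, with any added absorption. Lemma 2 with $s=1/2$ and Cauchy–Schwarz give
$$\mathbb E^*|h_k\cdot G^{(j)}f_k|^{1/4}\lesssim b^{1/2}2^{-k/8}.$$
Summing over $k$ proves the claim.

On the event $|\zeta|\le E_{\max}+1$ we have $\int\rho\,|V-\zeta|^{-2}dV\gtrsim1/\operatorname{Im}\zeta$. On this event, for any set $O$ and any $f$ independent of $V_j$,
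$$|f\cdot\hat\varphi|^2\lesssim\eta\,\mathbb E_{V_j}|(Gf)_j|^2,\qquad\|\hat\varphi_O\|^2\lesssim\eta\,\mathbb E_{V_j}\|(G\delta_j)_O\|^2 . \tag{20}$$

*Step 3: the effective coupling.* Define
$$t=\frac{\varphi_0}{\eta\|\varphi\|\,\|u^{(j)}\|}.$$
Cut at $B(R)$; no split layer meets the core. Put $e=\tilde u/\|\tilde u\|$ and $a=\operatorname{Re}u^c/\|\operatorname{Re}u^c\|$. By (10) and (17), $\|e-a\|=o(1)$ and $\|\tilde u\|/\|u^{(j)}\|=1+o(1)$. Combined with (11), this gives
$$\sum_k(R/2^k)^{1/2}\|(e-a)_{J_k}\|=o(1). \tag{21}$$
The vector $(H-z)\varphi$ vanishes off $j$. Pairing it with $\tilde u$ yields
$$\varphi_0=-\|\tilde u\|\,f\cdot\varphi,\qquad f=H_{A,B(R)}\,e+\sum_k\omega_ke_{J_k}.$$

Write the block of $H$ between $A$ and the core as $X^\flat+X^\sharp$, with independent Gaussian summands. Row $x$ of $X^\flat$ has the constant variance
$$\sigma_x^2=\min_{|x'|\le r_c}S_{xx'}=(1+o(1))\,b^2/|x|^2\lesssim\eta^2/\varepsilon^2 .$$
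The variances of $X^\sharp$ are then $o(\eta^2)$. Put $w=X^\flat a$.

By (9), (21) and Lemma 1 applied to $X^\sharp a$, we have $\mathbb E[Q(f-w)|\mathcal F]=o(b\eta)$. Summing the first bound in (20) over $j\in A$ gives $(f-w)\cdot\hat\varphi=o(\eta)$.

We next remove the dependence of $\varphi$ on $w$. Given the core, the matrix $H'=H-wa^T-aw^T$ is independent of $w$, whose entries are independent $\mathcal N(0,\sigma_x^2)$. Let $G'$ and $\varphi'$ be the analogues of $G^{(j)}$ and $\varphi$ for $H'$. The Wegner bound and (5) give
$$\mathbb E^*\|G'w\|^2\lesssim\varepsilon^{-2}\eta|A|,\qquad\mathbb E^*|w\cdot G'w|^2\lesssim\varepsilon^{-4}\eta^4(|A|^2+|A|/\eta).$$
So $\|G'w\|=o(1)$, $a\cdot G'w=o(1)$ and $w\cdot G'w=o(\eta)$. The resolvent identity gives
$$G^{(j)}a=G'a-(a\cdot G^{(j)}a)G'w-(w\cdot G^{(j)}a)G'a,$$
$$\varphi=\varphi'-(a\cdot\varphi)G'w-(w\cdot\varphi)G'a .$$
Pairing the first line with $w$ shows that $w\cdot G^{(j)}a=o(1)$. The first line and (19) then give $\eta\|G'a\|=o(1)$.

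Pairing the second line with $w$ gives $(1+o(1))\,w\cdot\varphi=w\cdot\varphi'+o(\eta)\|\varphi\|$. By independence, $w\cdot\varphi'=O(\eta)\|\varphi'\|$. The second line then gives $\|\varphi-\varphi'\|=o(\|\varphi\|)$. In particular $\hat\varphi'$ is real up to $o(1)$, and
$$t=-\eta^{-1}\,w\cdot\operatorname{Re}\hat\varphi'+o(1). \tag{22}$$
Thus $t$ is $O(1)$ and real up to $o(1)$. By (14), $\hat u^{(j)}$ and $\hat\varphi$ are orthogonal up to $o(1)$.

*Step 4: integration over $V_j$.* Put $V_j=\operatorname{Re}\zeta+\lambda\operatorname{Im}\zeta$. By (4),
$$\eta G=\eta G^{(j)}+\frac{\hat\varphi\hat\varphi^T}{\lambda-i},\qquad\frac{u}{\|u^{(j)}\|}=\hat u^{(j)}+\frac{t\hat\varphi}{\lambda-i},\qquad T_{jj}\,dV_j=\frac{\|P\hat\varphi\|^2\,d\lambda}{1+\lambda^2}.$$
The integrand of $\mathcal J_j$ is $\lesssim(1+|t|)/(1+\lambda^2)$. Steps 1–3, applied on bounded $\lambda$-intervals, therefore give
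$$\mathcal J_j[W]=\rho(E)\int(1+\lambda^2)^{-q}(1+\lambda^2+|t|^2)^{q-1}\,W\,d\lambda+o(1). \tag{23}$$
Let $W_2=\sum_{|x|\le3r_c}T_{xx}/\operatorname{tr}T$. For bounded $\lambda$, the same formulas and (19) give
$$W_1=\frac{|t|^2}{1+\lambda^2+|t|^2}+o(1),\qquad W_2=\|\hat\varphi_{B(3r_c)}\|^2+o(1).$$

*Step 5: $\hat\varphi$ is concentrated near $j$.* For $W=W_2$, Lemma 5 bounds (18) by $O(r_cY)=o(|A|Y)$. Hence (23) forces $\|\hat\varphi_{B(3r_c)}\|=o(1)$.

Divide $A$ into arcs $A'$ with lengths between $r_c$ and $2r_c$. For one of them put $F=B(2r_c)\cup A'$, $O=\{x\in\Lambda:\operatorname{dist}(x,F)>r_c\}$ and $Z=\eta\|G_{OA'}\|_2$. The set $O$ is covered by $O(\log(L/r_c))$ arcs, each no longer than its distance from $F$.

Apply Lemma 3 conditionally on the core, with $s=9/10$ and a standard Gaussian vector on $A'$ as the source. The Wegner bound gives $Y_F\lesssim(r_c/\eta)^{9/20}$. Since $\eta r_c=b^{5/4}$,
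$$\mathbb E^*Z^{9/10}\lesssim b^{9/10}\log(L/r_c)\,(\eta r_c)^{9/20}=o(\eta r_c).$$
Also $Z^2\le\eta\operatorname{tr}K_{A'A'}$, so (5) gives $\mathbb E^*Z^4\lesssim\eta r_c$. Hölder's inequality yields $\mathbb E^*Z^2=o(\eta r_c)$. Summing the second bound in (20) over $j\in A'$ shows that $\|\hat\varphi_O\|=o(1)$.

Consequently $\hat\varphi$, and with it $\hat\varphi'$, has all but $o(1)$ of its weight within distance $3r_c$ of $j$. Conditionally on $H'$, the main term of (22) is therefore Gaussian with variance $(1+o(1))r^2/|j|^2$.

*Step 6: summation.* Let $g$ be a standard Gaussian, and define
$$\mathcal I(t)=\int t^2(1+\lambda^2)^{-q}(1+\lambda^2+t^2)^{q-2}\,d\lambda\lesssim\min(1,t^2).$$
Equations (18) and (23) give
$$\frac{\mathbb E\Phi v}{bY}=2\rho(E)\int_\varepsilon^{1/\varepsilon}\mathbb E\,\mathcal I(g/x)\,dx+O(\varepsilon)+o(1).$$
As $\varepsilon\to0$ the integral tends to
$$\mathbb E|g|\int_0^\infty\frac{\mathcal I(t)}{t^2}dt=\sqrt{\frac2\pi}\int\frac{d\lambda}{(1+\lambda^2)^{3/2}}\int_0^\infty(1+t^2)^{q-2}dt=\sqrt2\,\frac{\Gamma(3/2-q)}{\Gamma(2-q)} .$$
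Multiplying by $2\rho(E)\,s(2-s)=8q(1-q)\rho(E)$ gives $\kappa_q$. ∎

### 5.5 Proof of Theorem 2

By Proposition 6, $U=(1+o(1))\kappa_qb$ in (16). The positive root of $p^2+(1-s)p=\kappa_qb$ is $p_q$. Compare (16) with the two equations whose constant $U$ equals the upper and lower bounds. Their solutions in $[0,1]$ converge exponentially to $(1+o(1))p_q$.

Integrate over $n^{-2/3}\ge\eta\ge1/n$, and use Lemma 4 at both endpoints to pass from $B(n)$ to the ring. This gives
$$\log Y(\eta)-\log Y(\eta^{2/3})=(1+o(1))\,p_q\,\ell/3+O_b(1).$$
Iterating $O(\log\ell)$ times yields
$$\log Y(\eta)=(1+o(1))\,p_q\ell+O_b(\log\ell).$$
Since $\mathbb EK_{00}^q=\eta^qY$, this proves the theorem for $s\le s_0:=1-b^{3/5}$.

For $s_0<s\le1$, Jensen's inequality and $\|u\|\le1/\eta$ give
$$\mathbb E\|u\|^{s_0}\lesssim\mathbb E\|u\|^s\le\eta^{-b^{3/5}}\,\mathbb E\|u\|^{s_0}.$$
In this range $p_q=(1+o(1))\,2\sqrt{b/\pi}\,e^{-E^2/4}$, which is much larger than $b^{3/5}$. ∎

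### 5.6 Proof of Theorem 1

Constants may now depend on $\Delta$. We have $\mathbb E\sum_{x\ne j}H_{xj}^2\lesssim Nb^2$. The Hoffman–Wielandt inequality therefore shows that, for small $b$, the mean number of levels in $\Delta$ is of order $N$.

*Lower bounds.* Choose a short closed interval $\Delta'$ in the interior of $\Delta$, close to $E_*$. Take $\eta=1/N$. The spectral decomposition gives
$$\int_{\Delta'}\|u\|\,dE\lesssim\log N\sum_{E_\mu\in\Delta}|\psi_\mu(0)|+O_{\Delta'}(1).$$
Theorem 2 at $q=1/2$ and translation invariance give the lower bound on $\langle\|\psi\|_1\rangle$. The lower bound on $\langle C\rangle$ follows from (1) and $\langle\|\psi\|_1^2\rangle\ge\langle\|\psi\|_1\rangle^2$.

*Upper bounds.* Let $d=|x-j|$ be large. Put $\eta=1/d$, $s=s_0$ and $u^x=G\delta_x$. By Cauchy–Schwarz,
$$\sum_{E_\mu\in\Delta}|\psi_\mu(x)\psi_\mu(j)|\lesssim\int_\Delta\sqrt{K_{xx}K_{jj}}\,dE\le\eta^{1-2b^{3/5}}\int_\Delta\|u^x\|^s\|u^j\|^s\,dE . \tag{24}$$
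It remains to decouple the two factors.

Cut around the arcs $B_x$ and $B_j$ of radius $d/4$ centered at $x$ and $j$. Let $\mathcal F$ contain the data of both cuts. Put
$$\mathcal N_x=\|\tilde u^x\|+\sum_k(\gamma_k/\eta)^{1/2}\|\tilde u^x_k\|,$$
and define $\mathcal N_j$ likewise. These two variables are independent and $O(d^2)$. By Lemma 4, $\mathbb E\mathcal N_x^s\lesssim Y$.

In (8) for $u^x$, treat $B_j$ as a separate outer block. All the other terms obey (9). For the block $H_{B_jB_x}$ we have $\sigma\lesssim\eta$, and we use (7) with absorption $\eta$ only. With $\Sigma=\sum_{k\in B_x\cup B_j}|G_{kk}|$, this gives
$$\mathbb E[\|u^x\|^2|\mathcal F]\lesssim\mathcal N_x^2\,\mathbb E[(1+\eta\Sigma)^2|\mathcal F],$$
and the same bound for $u^j$.

By (4), $|\Sigma-\Sigma^{(k)}|\le1/\eta$ and $\mathbb E_{V_k}|G_{kk}|\lesssim\log d$. Hence
$$\mathbb E\Sigma^n\lesssim d\log d\;\mathbb E(\Sigma+2/\eta)^{n-1},$$
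and by induction $\mathbb E(\eta\Sigma)^n\le c_n(\log d)^n$. Conditional Cauchy–Schwarz followed by Hölder's inequality now gives, for every $n\ge2$,
$$\mathbb E\|u^x\|^s\|u^j\|^s\lesssim\mathbb E\big[(\mathcal N_x\mathcal N_j)^s(1+\eta\Sigma)^2\big]\le c_n'\,d^{5/n}\,Y^2 .$$

Choose $n$ large depending on $b$, and insert Theorem 2 into (24). This proves the bound on $\langle C_{xj}\rangle$ for large $d$. For bounded $d$ it follows from $\sum_\mu|\psi_\mu(x)\psi_\mu(j)|\le1$. Summing over pairs bounds $\langle C\rangle$, and then (1) bounds $\langle\|\psi\|_1\rangle$. Constants and logarithms are absorbed by starting from a smaller $\epsilon$. ∎

## 6 Conclusions

In the regime of strong multifractality the concurrence exponent is not analytic in the bandwidth. At the band center it is $2-4\sqrt{b/\pi}$ to leading order. The square root arises because the half moment of the local density of states obeys a second-order equation in the logarithm of the energy resolution, with coefficient $4b/\pi$. The same equation resolves the pole of the perturbative exponents as $q$ increases to $1/2$.

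The theorems give the leading small-$b$ behavior of both the upper and the lower exponent. They do not show that these coincide exactly at fixed $b$. We have not treated the side $q>1/2$ of the crossover, or the behavior $y-1\propto1/b$ reported in [1] for larger bandwidths.
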